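\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\dd}{\;\mathrm d}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[A Pl\"unnecke--Ruzsa-type inequality]{A short proof of the
Pl\"unnecke--Ruzsa-type inequality for $\alpha$-convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Madiman, Manui, Zawalski and Zvavitch recently proved a
Pl\"unnecke--Ruzsa-type inequality for $\alpha$-convolutions of geometric
log-concave functions, with a factor $c^n$ where $c<26$, and extended it to
$\alpha$-concave functions. We give short, self-contained proofs of both
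statements, with $c=12$ and $c=16$, respectively. The main step is to apply
log-concavity at the midpoints of the three sides of a triangle. No volume
inequality for convex bodies is used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sumset inequalities and their functional liftings}

Many inequalities for volumes of Minkowski sums survive when sets are replaced
by functions, volume by the integral, and addition by a supremal convolution.
The standard example is the passage from the Brunn--Minkowski inequality to
the Pr\'ekopa--Leindler inequality. We are concerned with a lifting of this
kind for the following functions and operations, for which see
\cite{R-13,MR-13}.

\begin{defn}
For $\alpha\in[-\infty,0]$, the class $C_\alpha(\R^n)$ consists of the upper
semicontinuous $\alpha$-concave functions $f:\R^n\to[0,1]$ that satisfy
$f(0)=1$ and tend to $0$ at infinity. The $\alpha$-convolution of
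$f,g:\R^n\to[0,1]$ is
\[
  (f\star_\alpha g)(x)=\sup_{y+z=x}m_\alpha\bigl(f(y),g(z)\bigr),
\]
where $m_\alpha(s,t)=0$ if $st=0$, and otherwise
\[
  m_\alpha(s,t)=
  \begin{cases}
    st, & \alpha=0,\\
    (s^\alpha+t^\alpha-1)^{1/\alpha}, & -\infty<\alpha<0,\\
    \min\{s,t\}, & \alpha=-\infty.
  \end{cases}
\]
\end{defn}

Here $\alpha$-concave means log-concave if $\alpha=0$, and quasi-concave if
$\alpha=-\infty$. In between, it means that $f^\alpha$ is convex, with
$0^\alpha=+\infty$. The operation $\star_0$ is the Asplund product. On
indicator functions, every $\star_\alpha$ reduces to Minkowski addition.

\subsection{Functional Pl\"unnecke--Ruzsa-type inequalities}

Let $c_n$ denote the best constant in the inequality
\begin{equation}\label{eq:bodies}
  |A|\,|A+B+C|\le c_n\,|A+B|\,|A+C|
\end{equation}
for convex bodies $A,B,C\subset\R^n$. Bobkov and Madiman \cite{BM-12} obtained
$c_n\le3^n$ by an entropy argument. Using mixed volumes, Fradelizi, Madiman and
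Zvavitch \cite{FMZ-24} showed that
\[
  \Bigl(\frac43+o(1)\Bigr)^n\le c_n\le\Bigl(\frac{1+\sqrt5}{2}\Bigr)^n .
\]
For recent work on the related triangle inequality of Ruzsa for convex bodies,
see \cite{ACO-26}.

Madiman, Manui, Zawalski and Zvavitch \cite[Theorem~1.2]{MMZZ-26} lifted
\eqref{eq:bodies} to log-concave functions. Their result is the following
theorem with a constant $c<26$ in place of $12$.

\begin{restatable}{theorem}{logconcavethm}\label{thm:log}
For all $\alpha,\beta\in[-\infty,0]$ and all $f,g,h\in C_0(\R^n)$,
\[
  \|f\|_1\,\|f\star_\alpha g\star_\alpha h\|_1
  \le 12^n\,\|f\star_\beta g\|_1\,\|f\star_\beta h\|_1 .
\]
\end{restatable}

They also gave a version for $\alpha$-concave functions
\cite[Theorem~1.3]{MMZZ-26}, again with a factor $c^n$ where $c<26$. Since
$4^{n+1}\le16^n$, the next theorem contains it with $c=16$.

\begin{restatable}{theorem}{alphaconcavethm}\label{thm:alpha}
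For all $\alpha\in(-1/n,0]$ and all $f,g,h\in C_\alpha(\R^n)$,
\[
  \|f\|_1\,\|f\star_\alpha g\star_\alpha h\|_1
  \le\frac{4^{n+1}}{\prod_{j=1}^n(1+j\alpha)^2}\,
  \|f\star_\alpha g\|_1\,\|f\star_\alpha h\|_1 .
\]
\end{restatable}

The argument in \cite{MMZZ-26} applies the mixed-volume bound on $c_n$ to
superlevel sets. It then separates the resulting integral into a product by a
stochastic comparison of two densities, one of which involves the incomplete
gamma function. A second stochastic comparison handles $\alpha$-concave
functions. The purpose of this note is to prove both theorems using only the
definition of log-concavity, linear changes of variables, Tonelli's theorem
and, for Theorem~\ref{thm:alpha}, the gamma integral.

\par\vspace{.2in}
\noindent{\bf Techniques.}
We bound $f\star_0g\star_0h$ pointwise by a multiple of an \emph{ordinary}
convolution, whose integral factors automatically. This is the scheme behind
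Ruzsa's triangle inequality \cite{R-96}. The closest earlier instance of it is
the proof of the functional triangle inequality in
\cite[Section~6]{MMZZ-26}, which uses a convolution of two functions. Schoen
and Shkredov \cite{SS-16} combined the scheme with overlap estimates for a
convex set. What we add is a third factor, the reflection of $f$, together with
the pointwise estimate of Lemma~\ref{lem:triangle}. Exploiting midpoint
convexity in a self-convolution is an old idea; compare Stein \cite{St-56} for
convex bodies, and Cover and Zhang \cite{CZ-94} for log-concave densities.

The strategy of reducing Theorem~\ref{thm:alpha} to the log-concave case,
through the transform $B_\alpha$ defined below, is taken from \cite{MMZZ-26}.
We carry it out with the classical representation of a negative power as a
gamma mixture of exponentials.

\par\vspace{.2in}
\noindent{\bf Outline of the paper.}
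Section~\ref{sec:notation} fixes notation and records a few immediate
consequences of the definitions. In Section~\ref{sec:main} we prove the
convolution estimate, and then Theorems~\ref{thm:log} and~\ref{thm:alpha}.

\section{Notation and known results}\label{sec:notation}

We write $\|f\|_1=\int_{\R^n}f$ and $\bar f(x)=f(-x)$, and $*$ denotes ordinary
convolution. For non-negative Borel functions $F,G,H$ we have
\[
  (F*G*\bar H)(z)=\iint F(x)\,G(y)\,H(x+y-z)\dd x\dd y,
\]
and Tonelli's theorem gives $\|F*G*\bar H\|_1=\|F\|_1\|G\|_1\|H\|_1$.

\subsection{\texorpdfstring{$\alpha$}{alpha}-concave functions}

The class $C_\alpha(\R^n)$ contains $C_0(\R^n)$ and is stable under
$\star_\alpha$ (see \cite{R-13,MR-13}), so all the functions integrated below
are Borel. If $f\in C_0(\R^n)$, then log-concavity and $f(0)=1$ give
\begin{equation}\label{eq:dilate}
  f(x)^\lambda\le f(\lambda x),\qquad 0<\lambda\le1 .
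\end{equation}
In particular, $f$ is integrable: if $f\le1/2$ on the sphere of radius $R$,
then $f(x)\le2^{-|x|/R}$ for $|x|\ge R$.

For every $\alpha\in[-\infty,0]$ and $s,t\in[0,1]$,
\begin{equation}\label{eq:sandwich}
  st\le m_\alpha(s,t)\le\min\{s,t\}.
\end{equation}
Only the case $-\infty<\alpha<0$, $st>0$ needs comment. There $p=s^\alpha$ and
$q=t^\alpha$ are at least $1$, so $pq\ge p+q-1\ge\max\{p,q\}$, and we raise
these inequalities to the negative power $1/\alpha$.

Finally, for $-\infty<\alpha<0$ and $f\in C_\alpha(\R^n)$, put
\[
  \operatorname{base}_\alpha f=\frac{1-f^\alpha}{\alpha},
  \qquad B_\alpha f=e^{-\operatorname{base}_\alpha f}.
\]
The base is convex, and $B_\alpha f\in C_0(\R^n)$. The map
$s\mapsto(1-s^\alpha)/\alpha$ is a decreasing bijection from $[0,1]$ onto
$[0,\infty]$ that turns $m_\alpha$ into addition. Therefore
\begin{equation}\label{eq:hom}
  B_\alpha(f\star_\alpha g)=B_\alpha f\star_0B_\alpha g .
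\end{equation}

\section{Pl\"unnecke--Ruzsa-type inequalities for functions}\label{sec:main}

\subsection{Preliminaries}

\begin{lemma}\label{lem:triangle}
If $f\in C_0(\R^n)$ and $a\in\R^n$, then
\[
  (f*f*\bar f)(a)\ge4^{-n}\,\|f\|_1^2\,f(a).
\]
\end{lemma}

\begin{proof}
Substituting $x=\frac{a+u}2$ and $y=\frac{a+v}2$, we get
\begin{align*}
  (f*f*\bar f)(a)
  &=\iint f(x)\,f(y)\,f(x+y-a)\dd x\dd y\\
  &=4^{-n}\iint f\Bigl(\frac{a+u}2\Bigr)f\Bigl(\frac{a+v}2\Bigr)
     f\Bigl(\frac{u+v}2\Bigr)\dd u\dd v .
\end{align*}
By log-concavity, the last integrand is at least
\[
  \sqrt{f(a)f(u)}\,\sqrt{f(a)f(v)}\,\sqrt{f(u)f(v)}=f(a)f(u)f(v).\qedhere
\]
\end{proof}

\subsection{Log-concave functions}

We treat the Asplund product first.

\begin{prop}\label{prop:asplund}
If $f,g,h\in C_0(\R^n)$, then
\[
  \|f\|_1\,\|f\star_0g\star_0h\|_1\le4^n\,\|f\star_0g\|_1\,\|f\star_0h\|_1 .
\]
\end{prop}

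\begin{proof}
Set $P=f\star_0g$ and $Q=f\star_0h$, and let $z=a+b+c$. By definition,
$P(x+b)\ge f(x)g(b)$ and $Q(y+c)\ge f(y)h(c)$ for all $x,y$. Hence, by
Lemma~\ref{lem:triangle},
\begin{align*}
  (P*Q*\bar f)(z)
  &=\iint P(x+b)\,Q(y+c)\,f(x+y-a)\dd x\dd y\\
  &\ge(f*f*\bar f)(a)\,g(b)\,h(c)
   \ge4^{-n}\,\|f\|_1^2\,f(a)\,g(b)\,h(c).
\end{align*}
Take the supremum over all decompositions $z=a+b+c$, and integrate in $z$:
\[
  \|P\|_1\,\|Q\|_1\,\|f\|_1\ge4^{-n}\,\|f\|_1^2\,\|f\star_0g\star_0h\|_1 .
\]
If $\|f\|_1=0$ there is nothing to prove. Otherwise we divide by $\|f\|_1$,
which is finite.
\end{proof}

\logconcavethm*

\begin{proof}
By the upper bound in \eqref{eq:sandwich}, followed by \eqref{eq:dilate},
\begin{align*}
  (f\star_\alpha g\star_\alpha h)(z)
  &\le\sup_{a+b+c=z}\min\{f(a),g(b),h(c)\}
   \le\sup_{a+b+c=z}\bigl(f(a)g(b)h(c)\bigr)^{1/3}\\
  &\le\sup_{a+b+c=z}f(a/3)\,g(b/3)\,h(c/3)
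   =(f\star_0g\star_0h)(z/3).
\end{align*}
Thus $\|f\star_\alpha g\star_\alpha h\|_1\le3^n\|f\star_0g\star_0h\|_1$. The
lower bound in \eqref{eq:sandwich} gives $f\star_0g\le f\star_\beta g$ and
$f\star_0h\le f\star_\beta h$, so Proposition~\ref{prop:asplund} finishes the
proof.
\end{proof}

\begin{remark}
The constant $12$ cannot be replaced by any number smaller than $3$, in any
dimension. Indeed, for $f(x)=e^{-|x|}$ we have $f\star_0f=f$ and
$(f\star_{-\infty}f\star_{-\infty}f)(x)=f(x/3)$, and we may take $g=h=f$,
$\alpha=-\infty$ and $\beta=0$. We do not know the optimal value. For $n\le2$,
the dimension-dependent factor $c_n(4^n+n)\binom{2n}{n}$ that appears inside
the proof in \cite{MMZZ-26} is somewhat smaller than $12^n$.
\end{remark}

\subsection{The \texorpdfstring{$\alpha$}{alpha}-concave case}

Write $\Pi_\alpha=\prod_{j=1}^n(1+j\alpha)$, so that $0<\Pi_\alpha\le1$ for
$\alpha\in(-1/n,0]$. The next lemma holds without the factor $2$, by
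\cite[Corollary~3.9]{MMZZ-26}. The weaker form is enough here and has a much
shorter proof.

\begin{lemma}\label{lem:gamma}
If $\alpha\in(-1/n,0)$ and $f\in C_\alpha(\R^n)$, then
\[
  \|B_\alpha f\|_1\le\|f\|_1\le\frac{2}{\Pi_\alpha}\,\|B_\alpha f\|_1 .
\]
\end{lemma}

\begin{proof}
Let $\kappa=-1/\alpha>n$, $\varphi=\operatorname{base}_\alpha f$ and
$F=B_\alpha f=e^{-\varphi}$. Then $f=(1+\varphi/\kappa)^{-\kappa}\ge F$, which
gives the first inequality. For the second, consider the probability density
$p(s)=\kappa^\kappa s^{\kappa-1}e^{-\kappa s}/\Gamma(\kappa)$ on $(0,\infty)$.
The gamma integral gives
\[
  f(x)=\int_0^\infty F(x)^s\,p(s)\dd s,
  \qquad
  \int_0^\infty s^{-n}p(s)\dd s
  =\frac{\kappa^n\,\Gamma(\kappa-n)}{\Gamma(\kappa)}=\frac1{\Pi_\alpha}.
\]
For $s\ge1$ we have $F^s\le F$, and for $s\le1$ we have $F(x)^s\le F(sx)$ by
\eqref{eq:dilate}. In either case $\|F^s\|_1\le(1+s^{-n})\|F\|_1$. Integrating
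against $p$ yields
$\|f\|_1\le(1+\Pi_\alpha^{-1})\|F\|_1\le2\,\Pi_\alpha^{-1}\|F\|_1$.
\end{proof}

\alphaconcavethm*

\begin{proof}
The case $\alpha=0$ is covered by Proposition~\ref{prop:asplund}. For
$\alpha<0$, let $F=B_\alpha f$, $G=B_\alpha g$ and $H=B_\alpha h$. By
\eqref{eq:hom}, the transform $B_\alpha$ sends $f\star_\alpha g$,
$f\star_\alpha h$ and $f\star_\alpha g\star_\alpha h$ to $F\star_0G$,
$F\star_0H$ and $F\star_0G\star_0H$. We apply, in this order, the upper bound
of Lemma~\ref{lem:gamma}, Proposition~\ref{prop:asplund}, and the lower bound
of Lemma~\ref{lem:gamma}:
\begin{align*}
  \|f\|_1\,\|f\star_\alpha g\star_\alpha h\|_1
  &\le\frac4{\Pi_\alpha^2}\,\|F\|_1\,\|F\star_0G\star_0H\|_1\\
  &\le\frac{4^{n+1}}{\Pi_\alpha^2}\,\|F\star_0G\|_1\,\|F\star_0H\|_1\\
  &\le\frac{4^{n+1}}{\Pi_\alpha^2}\,
     \|f\star_\alpha g\|_1\,\|f\star_\alpha h\|_1 .\qedhere
\end{align*}
\end{proof}

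\end{document}
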